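\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bG}{\overline{G}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title[Inventory Control with Crossing Orders]{Asymptotically Optimal Inventory Control with Crossing Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

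\begin{document}

\begin{abstract}
An inventory system with backlogging and Poisson demand of rate $r$ is studied. The units ordered have independent lead times with an arbitrary common law of finite mean, so that orders overtake one another. Base-stock policies cost order $\sqrt r$, and Stolyar and Wang showed that $o(\sqrt r)$ is attainable for exponential lead times. It is proved here that the optimal cost is $o(\sqrt r)$ if and only if the Laplace transform of the lead time is an outer function. For every lead time law, the smallest achievable mean square inventory is shown to be asymptotic to $\sigma^2r$, with an explicit $\sigma^2$. The optimal holding and backlog cost is identified to first order for a class that includes all positively shifted infinitely divisible laws. For gamma lead times of shape $\alpha$, and for laws that resemble them, the optimal cost has exact order $r^{\alpha/(2\alpha+1)}$. In the exponential case this is $r^{1/3}$.
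\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background, Motivation and Results}

The single-item inventory system with backlogging is one of the basic models of stochastic control. When the lead time is constant, it is optimal to hold the inventory position (net inventory plus outstanding orders) at a fixed level \cite{KS}. This is called a base-stock policy. Results of the same kind hold for random lead times as long as orders arrive in the sequence in which they were placed \cite{Kap,Ehr}. With independent lead times, however, orders cross. The state must then include the age of every outstanding order, and the optimal policy is not known; see \cite{Zip} for background.

Under a base-stock policy the outstanding orders form an $M/G/\infty$ queue. If demand has rate $r$ and the mean lead time is $m$, the net inventory therefore has variance $rm$ and the cost is of order $\sqrt r$. Stolyar and Wang \cite{SW} proved that for exponential lead times a different policy costs only $o(\sqrt r)$. For other laws they gave simulation evidence of large savings. Their work raises three questions which, to our knowledge, have remained open. For which lead time laws is the optimal cost $o(\sqrt r)$? When it is, what is its true order? When it is not, how much can be saved?

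We show that the answers are governed by the factorization of the Laplace transform $\gamma$ of the lead time into inner and outer parts. For every law with finite mean, the optimal cost is $o(\sqrt r)$ if and only if
\[
\frac1\pi\int_{\R}\frac{-\log|\gamma(i\omega)|}{\omega^2}\,d\omega=m ,
\]
and otherwise it is of exact order $\sqrt r$ (Theorem \ref{th-cost}). It is not enough that arbitrarily short lead times are possible, nor that the density is positive at the origin (Example \ref{ex-mix}).

For the mean square of the net inventory we find the optimal constant for every law (Theorem \ref{th-var}). For holding and backlog costs we find it whenever $\gamma$ has no zero in the closed right half-plane (Theorem \ref{th-cost}). It follows that base-stock policies are asymptotically optimal only for constant lead times. Finally, Theorem \ref{th-rate} gives the exact order of the optimal cost when $\gamma$ behaves like the transform of a gamma law. All lower bounds apply to arbitrary history-dependent policies.

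\subsection{Relation to Prior Work}

The effect of order crossing on base-stock policies is analyzed in \cite{RBT}. Disney et al.\ \cite{DMWW} showed that a proportional ordering rule can reduce the inventory variance when orders cross. The closest earlier result is the theorem of Stolyar and Wang quoted above. It is confined to the exponential law and provides neither a rate nor a matching lower bound.

Our starting point is an idea from the work of Kaspi and Ramanan on many-server queues \cite{KR11,KR13}. They describe the customers in service by their ages. They then write the age process as a deterministic convolution of the entry process minus a stochastic convolution against an orthogonal martingale measure \cite[Section 6.2]{KR13}. Related decompositions of the head count are due to Krichagina and Puhalskii \cite{KP} and Reed \cite{Reed}. In a queue, entries are dictated by the non-idling condition. Here they are the control. The representation is useful because the variance of its noise term is linear in the entry process. Each order contributes a fixed amount of unpredictable noise, whenever it is placed, and so the long-run total is the same for all stable policies.

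That inner factors limit performance is classical for linear systems with quadratic cost and exogenous noise; see \cite{Ast,QD}, and \cite{SBKM} for the connection with integrals like the one displayed above. We borrow this principle. Those results do not cover the present model, in which the control is nondecreasing and integer valued, generates its own noise, and may be judged by a piecewise linear cost. The policy of Section \ref{subs-multi} is in the spirit of the nested saturations of Teel \cite{Teel}.

\subsection{Outline of the Paper}

The model is defined in Section \ref{sec-model}, and Section \ref{sec-fact} introduces the constants that appear in the results. The theorems are stated in Section \ref{sec-main}. Section \ref{sec-rep} contains the representation of the dynamics. It is used to derive lower bounds in Section \ref{sec-low} and to construct policies in Section \ref{sec-pol}. These are combined in Section \ref{sec-proofs}. Two technical lemmas are proved in the appendices.

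\subsection{Notation and Terminology}

Functions on $[0,\infty)$ are extended by zero to $\R$. This applies in particular to the tail $\bG=1-G$ of a distribution function $G$. We write $G*f(t)=\int f(t-x)\,dG(x)$, while $f*g$ is the ordinary convolution of two functions. The norms of $L^2(\R)$ and $L^1(\R)$ are $\|\cdot\|$ and $\|\cdot\|_1$. The transform $\hat f(z)=\int e^{-zt}f(t)\,dt$ is the Fourier transform when $z$ is imaginary. The symbol $C$ denotes a constant that does not depend on $r$ or on time, and $f\asymp g$ means that $f/g$ stays between two positive constants as $r\to\infty$.

Let $\cN$ be a standard normal variable. Suppose $W$ has variance $V$ and is a sum of independent centered variables bounded by $B$. The $L^1$ Berry--Esseen theorem \cite[Chapter 4]{CGS} gives, for Lipschitz $f$,
\begin{equation}\label{clt}
|\E f(W)-\E f(\sqrt V\cN)|\le C\,B\,\mathrm{Lip}(f),
\end{equation}
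with $C$ universal. By subdividing time, the same bound holds if one summand is a compensated Poisson integral whose integrand is bounded by $B$.

\section{Description of the Model}\label{sec-model}

Unit demands arrive at the points $a_1<a_2<\cdots$ of a Poisson process $A$ of rate $r$, and we set $\tA(t)=A(t)-rt$ for $t\ge0$. The $i$th unit is ordered at time $s_i$ and delivered at time $s_i+v_i$. The lead times $v_i$ are independent of $A$ and are independent copies of a variable $v$ with distribution function $G$. Throughout, we assume only that
\[
G(0)=0,\qquad m=\E v<\infty .
\]
Let $K(t)$ and $D(t)$ count the orders placed and delivered in $[0,t]$. The net inventory and the inventory position are
\[
Y=D-A,\qquad P=K-A .
\]

\begin{defn}
A \emph{policy} is a sequence $0\le s_1\le s_2\le\cdots\le\infty$ that tends to infinity and has the following property. Each $s_i$ is a stopping time of the filtration generated by an independent random seed, the demand process, and the placements and deliveries of units $1,\dots,i-1$.
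\end{defn}

Let $\F_t$ be generated by the seed and by all demands, placements and deliveries up to time $t$. It is trivial for $t<0$. Let $\mathcal H_i$ be generated by the seed, the whole of $A$, and $v_1,\dots,v_{i-1}$. The history up to time $t$ is unchanged if one alters later demands, or alters lead times in a way that affects only later deliveries. This gives two properties of every policy.
\begin{enumerate}
\item[(F1)] The time $s_i$ is $\mathcal H_i$-measurable, $v_i$ is independent of $\mathcal H_i$, and the trace of $\F_t$ on $\{s_i>t\}$ lies in $\mathcal H_i$.
\item[(F2)] Given $\F_t$, the demand after $t$ and the lead times of the outstanding orders are mutually independent. The former is Poisson of rate $r$, and an order of age $x$ has law $G$ conditioned on $(x,\infty)$.
\end{enumerate}

Fix holding and backlog rates $c_+,c_->0$, and let $c(y)=c_+y^++c_-y^-$. For a given policy define
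\[
J_c=\limsup_{T\to\infty}\frac1T\int_0^T\E c(Y(t))\,dt,\qquad
J_p=\limsup_{T\to\infty}\frac1T\int_0^T\E|Y(t)|^p\,dt\quad(p=1,2).
\]
The optimal values, taken over all policies, are
\[
\cC(r)=\inf J_c,\qquad \cV(r)=\inf J_2 .
\]
Set $\kappa=\min_y\E c(y+\cN)>0$. Under a base-stock policy, $Y$ is in the long run a constant minus a Poisson variable of mean $rm$. The best such policies therefore have $J_c\sim\kappa\sqrt{mr}$ and $J_2\sim mr$.

\begin{remark}\label{rem-init}
In constructing policies we may assume an initial stock of $y_0\ge0$ units, so that $Y=y_0+D-A$. Indeed, one can order $y_0$ extra units at time $0$ and otherwise ignore them. The number of these still outstanding at time $t$ tends to zero in mean square, so the long-run costs are unaffected.
\end{remark}

\section{A Factorization of the Lead Time Distribution}\label{sec-fact}

The function $\gamma(z)=\E e^{-zv}$ is bounded and analytic in the right half-plane. It factors as $\gamma=\Theta\Phi$, where
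\[
\Phi(z)=\exp\Big(\frac1\pi\int_\R\frac{z\log|\gamma(i\omega)|}{z^2+\omega^2}\,d\omega\Big)
\]
is the \emph{outer} factor. The \emph{inner} factor $\Theta$ is analytic, bounded by one, and of modulus one almost everywhere on the imaginary axis \cite[Chapter II]{Gar}. We call $\gamma$ outer if $\Theta\equiv1$.

Let $U$ and $O$ be the Fourier multipliers on $L^2(\R)$ with symbols $\overline{\Theta(i\omega)}$ and $\Phi(i\omega)$. They commute with translations, $U$ is unitary, and
\begin{equation}\label{UG}
U(G*f)=Of .
\end{equation}
The operators $U^{-1}$ and $O$ are \emph{causal}: they map each $L^2(x,\infty)$ into itself. By the Beurling--Lax theorem \cite{Lax}, $OL^2(x,\infty)$ is dense in $L^2(x,\infty)$. Define
\[
\tau=m+\frac1\pi\int_\R\frac{\log|\gamma(i\omega)|}{\omega^2}\,d\omega .
\]

\begin{lemma}\label{lem-theta}
We have $0\le\tau\le m$. There is $\theta\in L^2(0,\infty)$ with $\hat\theta(z)=(1-\Theta(z))/z$ and $\|\theta\|^2=\tau$. The function
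\[
\psi(t)=\bG(t)-\E\theta(v-t)
\]
vanishes almost everywhere on $\{\bG=0\}$, a set that includes $(-\infty,0)$, and $\hat\psi(z)=(1-\Phi(z))/z$.
\end{lemma}

\begin{proof}
For $x>0$ we have $0<\Theta(x)\le1$. By monotone convergence,
\[
-\frac{\log\Theta(x)}x=-\frac{\log\gamma(x)}x+\frac1\pi\int_\R\frac{\log|\gamma(i\omega)|}{x^2+\omega^2}\,d\omega\longrightarrow\tau\qquad(x\downarrow0).
\]
Thus $0\le\tau\le m$ and $(1-\Theta(x))/x\to\tau$.

Let $\mathcal M=U^{-1}L^2(0,\infty)$, and let $k_x$ be the projection of $e^{-xt}\one_{\{t>0\}}$ onto $L^2(0,\infty)\ominus\mathcal M$. Then $\hat k_x(z)=(1-\Theta(x)\Theta(z))/(z+x)$, so $\|k_x\|^2=\hat k_x(x)\to\tau$. The transforms converge pointwise as $x\downarrow0$. Hence $k_x$ converges weakly to some $\theta\perp\mathcal M$ with the stated transform, and
\[
\|\theta\|^2=\lim\langle\theta,k_x\rangle=\lim\hat\theta(x)=\tau .
\]

Put $f(t)=\E\theta(v-t)$. If $\varphi\in L^2(0,\infty)$, then $G*\varphi\in\mathcal M$ by \eqref{UG}, and so $0=\langle\theta,G*\varphi\rangle=\int\varphi(u)f(-u)\,du$. Thus $f=0$ almost everywhere on $(-\infty,0)$. Also $f(t)=0$ when $v\le t$ almost surely. On the imaginary axis $\bar z=-z$, so $\hat f=\gamma\,\overline{\hat\theta}=(\Phi-\gamma)/z$. Since $\bG$ has transform $(1-\gamma)/z$, the formula for $\hat\psi$ follows.
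\end{proof}

With the convention $0/0=0$, define $\chi=\psi/\bG$ and
\begin{equation}\label{sigma}
\sigma^2=m-\int_0^\infty\frac{\psi(t)^2}{\bG(t)}\,dt .
\end{equation}
The next lemma splits the effect of a single order into a part that can be observed in time and a part that cannot. Let
\[
\zeta(y,t)=\theta(y-t)-(1-\chi(t))\one_{[0,y)}(t),
\]
and note that $\zeta(y,t)=0$ for $y\le t$.

\begin{lemma}\label{lem-split}
We have $\E\zeta(v,t)=0$ for almost every $t$, and
\begin{equation}\label{split}
U\one_{[0,v)}=\chi\one_{[0,v)}+\theta(-\,\cdot)-\zeta(v,\cdot).
\end{equation}
The three terms are orthogonal in $L^2(\PP\otimes dt)$, and
\[
\sigma^2=\tau+\E\|\zeta(v,\cdot)\|^2\in[\tau,2\tau].
\]
Moreover, $\tau=0$ if and only if $\gamma$ is outer, and $\sigma^2=m$ if and only if $v$ is constant.
\end{lemma}

\begin{proof}
On the imaginary axis, $\overline\Theta/z=1/z+\overline{\hat\theta}$. Multiplying by $1-e^{-zy}$ gives
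\[
U\one_{[0,y)}(t)=\one_{[0,y)}(t)+\theta(-t)-\theta(y-t),
\]
which is \eqref{split}. By Lemma \ref{lem-theta}, $\zeta(v,t)$ equals $\theta(v-t)$ minus its conditional mean given $\one_{\{v>t\}}$. This yields the zero mean, the orthogonality and the bound $\E\|\zeta\|^2\le\tau$. Taking norms in \eqref{split}, we obtain
\[
m=\int\chi^2\bG\,dt+\tau+\E\|\zeta\|^2 .
\]
Finally, $\tau=0$ means $\theta=0$, that is, $\Theta\equiv1$. Likewise $\sigma^2=m$ means $\psi=0$, that is, $|\gamma(i\omega)|\equiv1$, which holds exactly for constant $v$.
\end{proof}

We set $\zeta(\cdot,t)=0$ on the exceptional null set of $t$.

\begin{remark}\label{rem-delay}
Suppose $\gamma$ has no zero in the closed right half-plane. Then $\Theta$ has no Blaschke factor. It has no singular mass on the imaginary axis either, because $\gamma$ is continuous and nonzero there \cite[Chapter II]{Gar}. Hence $\Theta(z)=e^{-dz}$, where $d=-\lim_{x\to\infty}x^{-1}\log\gamma(x)$ is the left endpoint of the support of $G$. In this case $\tau=d$ and
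\begin{equation}\label{sigmad}
\sigma^2=m-\int_0^\infty\frac{\bG(t+d)^2}{\bG(t)}\,dt .
\end{equation}
\end{remark}

\section{Main Results}\label{sec-main}

\subsection{Statements of Main Results}

The first two theorems need nothing beyond the standing assumptions on $G$.

\begin{theorem}\label{th-var}
For every $r>0$ we have $\cV(r)\ge\sigma^2r$, and $\cV(r)/r\to\sigma^2$ as $r\to\infty$.
\end{theorem}

\begin{theorem}\label{th-cost}
The following hold as $r\to\infty$.
\begin{enumerate}
\item[(a)] $\limsup\cC(r)/\sqrt r\le\kappa\sigma$.
\item[(b)] If $\tau=0$, then $\cC(r)=o(\sqrt r)$. If $\tau>0$, then $\cC(r)\asymp\sqrt r$.
\item[(c)] If $\gamma$ has no zero in the closed right half-plane, then $\cC(r)/\sqrt r\to\kappa\sigma$, with $\sigma$ given by \eqref{sigmad}.
\end{enumerate}
\end{theorem}

When $\tau>0$ and $\gamma$ has zeros, we determine the order of $\cC(r)$ but not its constant. To obtain a rate when $\tau=0$, we impose the following condition.

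\begin{ass}\label{as-alpha}
For some $\alpha>0$, both $(1+z)^\alpha\gamma(z)$ and its reciprocal are Laplace transforms of finite signed measures on $[0,\infty)$.
\end{ass}

\begin{theorem}\label{th-rate}
Under Assumption \ref{as-alpha},
\[
\cC(r)\asymp r^{\alpha/(2\alpha+1)},\qquad\cV(r)\asymp r^{2\alpha/(2\alpha+1)} .
\]
\end{theorem}

\subsection{Corollaries of the Main Results}

\begin{cor}
For either criterion, the ratio of the best base-stock value to the optimal value tends to one if and only if the lead time is constant.
\end{cor}

\begin{proof}
If $v$ is not constant, then $\sigma^2<m$, and Theorems \ref{th-var} and \ref{th-cost}(a) apply. If $v$ is constant, use Theorems \ref{th-var} and \ref{th-cost}(c).
\end{proof}

\begin{cor}\label{cor-laws}
\begin{enumerate}
\item[(a)] If $G$ is infinitely divisible, then $\cC(r)/\sqrt r\to\kappa\sigma$ with $\sigma$ as in \eqref{sigmad}. The limit is zero if and only if the support of $G$ starts at $0$.
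\item[(b)] If $G$ is a gamma law of shape $\alpha$, then $\cC(r)\asymp r^{\alpha/(2\alpha+1)}$.
\item[(c)] If $G$ has a bounded, nonincreasing, absolutely continuous density $g$ on $[0,\infty)$, then $\cC(r)\asymp r^{1/3}$.
\end{enumerate}
\end{cor}

\begin{proof}
In (a), $\gamma$ has no zeros by the L\'evy--Khintchine formula, and $d\le\sigma^2\le2d$. In (b), a change of time unit gives $\gamma(z)=(1+z)^{-\alpha}$.

In (c), $z\gamma(z)=\int(1-e^{-zt})|g'(t)|\,dt$ has positive real part when $\mathrm{Re}\,z\ge0$ and $z\ne0$. Thus
\[
(1+z)\gamma(z)=g(0)+\int_0^\infty e^{-zt}(g+g')(t)\,dt
\]
has no zero in the closed right half-plane, and $g(0)>0$. By the Paley--Wiener theorem \cite[Chapter 2]{GLS}, the reciprocal of such a function is a constant plus the transform of an integrable function. So Assumption \ref{as-alpha} holds with $\alpha=1$.
\end{proof}

Part (a) covers the gamma, lognormal and Pareto laws with finite mean, and their shifts \cite{SvH}. For instance, if $v$ is $d$ plus an exponential variable of mean $\mu$, then
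\[
\sigma^2=d+\tfrac\mu2\big(1-e^{-2d/\mu}\big),
\]
compared with $d+\mu$ for base-stock policies.

\begin{ex}\label{ex-mix}
Let $v$ be a unit exponential variable with probability $p$, and a sum of four independent unit exponentials otherwise. Then $\gamma(z)=(1+z)^{-4}(p(1+z)^3+1-p)$. For $p>0$, the rightmost zeros have real part $\frac12((1-p)/p)^{1/3}-1$. Theorem \ref{th-cost}(b) and the arguments for Corollary \ref{cor-laws} give
\[
\cC(r)\asymp r^{1/3}\ \ (p>\tfrac19),\qquad
\cC(r)\asymp r^{1/2}\ \ (0<p<\tfrac19),\qquad
\cC(r)\asymp r^{4/9}\ \ (p=0).
\]
Thus a small admixture of fast deliveries can increase the order of the optimal cost.
\end{ex}

\section{Representation of the System Dynamics}\label{sec-rep}

\subsection{The Convolution Formula}

Let
\[
\xi(y,t)=\one_{\{y\le t\}}-G(t)=\bG(t)-\one_{[0,y)}(t),\qquad H(t)=\sum_i\xi(v_i,t-s_i).
\]
Since $\sum_iG(t-s_i)=G*K(t)$, we have $D=G*K+H$. Therefore
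\begin{equation}\label{rep}
Y(t)=G*K(t)+H(t)-A(t)=G*P(t)+H(t)-\int_{[0,t]}\bG(t-s)\,dA(s).
\end{equation}
The process $H$ is the stochastic convolution of \cite{KR13} with test function $1$. We write it as a sum over orders so that no density is needed.

Let $\varphi$ be a kernel with $\E\varphi(v,t)=0$ for all $t$. By (F1), for fixed $t$ the variables $\varphi(v_i,t-s_i)\one_{\{s_i\le T\}}$ are martingale differences in $i$, and are orthogonal to all square integrable functions of $A$. In particular,
\begin{equation}\label{iso}
\E\Big\|\sum_{s_i\le T}\varphi(v_i,\cdot-s_i)\Big\|^2=\E K(T)\;\E\|\varphi(v,\cdot)\|^2
\end{equation}
whenever both factors on the right are finite. Note that $\E\|\xi(v,\cdot)\|^2=\int G\bG\,dt\le m$.

\subsection{Preliminary Estimates}

In this subsection $r$ and the policy are fixed, and the implied constants may depend on them.

\begin{lemma}\label{lem-apriori}
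If $J_p<\infty$ for $p=1$ or $p=2$, then $\E K(T)/T\to r$ and $\int_0^T\E|P(t)|^p\,dt=O(T)$.
\end{lemma}

\begin{proof}
Let $n(t)=\E K(t)$. By (F1), $G*n(t)=\E D(t)=rt+\E Y(t)$. Since $n$ is nondecreasing, for every $b>0$,
\[
G(b)\,n(t-b)\le rt+\E Y(t)\le n(t).
\]
Average the first inequality over $t\in[T+b,(1+\ve)T+b]$ and the second over $t\in[(1-\ve)T,T]$. The terms in $Y$ contribute $O(1/\ve)$. Letting $T\to\infty$, and then $\ve\to0$ and $b\to\infty$, proves the first claim.

Now fix $b$ with $G(b)\ge1/2$. We have $P\ge Y$ everywhere, and $P(u)\ge P(t)-(A(t+b)-A(t))$ for $u\in[t,t+b]$. Splitting the integral $G*P(t+b)$ at $x=b$ gives
\[
\tfrac12P(t)^+\le|G*P(t+b)|+A(t+b)-A(t)+G*|Y|(t+b).
\]
By \eqref{rep}, \eqref{iso} and the first claim, $\int_0^T\E|G*P|^p\,dt=O(T)$. The other two terms satisfy the same bound, and $P^-\le|Y|$.
\end{proof}

To apply operators on the whole line, we switch off the inputs at time $T$. Let $P^T=P\one_{[0,T]}$ and
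\begin{equation}\label{YT}
Y^T(t)=G*P^T(t)+\sum_{s_i\le T}\xi(v_i,t-s_i)-\int_0^T\bG(t-s)\,d\tA(s)-\one_{[0,T]}(t)\,r\!\int_0^t\bG(u)\,du .
\end{equation}
By \eqref{rep}, $Y^T=Y$ on $(-\infty,T]$.

\begin{lemma}\label{lem-trunc}
If $J_p<\infty$ for $p=1$ or $p=2$, then
\[
\liminf_{T\to\infty}\frac1T\,\E\int_\R|Y^T(t)|^p\,dt\le J_p .
\]
\end{lemma}

\begin{proof}
Let $\varrho(u)=\int_u^\infty\bG(x)\,dx$, which tends to zero. We bound the first term of \eqref{YT} by Jensen's inequality. For the next two we use the triangle inequality if $p=1$ and orthogonality if $p=2$. This gives
\[
\E\int_T^\infty|Y^T|^p\,dt\le C\Big(\int_0^T\E|P(s)|^p\,\bG(T-s)\,ds+\E\sum_{s_i\le T}\varrho(T-s_i)+r\int_0^T\varrho(u)\,du\Big).
\]
By Lemma \ref{lem-apriori}, the integral of the right-hand side over $T\in[0,T_0]$ is $o(T_0^2)$. Hence the left-hand side is $o(T)$ along some sequence $T\to\infty$.
\end{proof}

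\section{Lower Bounds}\label{sec-low}

\subsection{The Mean Square}

The operator $U$ preserves the quadratic cost. After it is applied, the control still acts causally, but part of the noise appears before it can be observed.

\begin{prop}\label{prop-lowvar}
Every policy satisfies $J_2\ge\sigma^2r$.
\end{prop}

\begin{proof}
Assume $J_2<\infty$. Taking expectations in \eqref{split} gives $U\bG=\psi+\theta(-\,\cdot)$. Subtracting \eqref{split} from this gives $U\xi(v,\cdot)=\chi\,\xi(v,\cdot)+\zeta(v,\cdot)$. By \eqref{UG} and \eqref{YT}, we can therefore write $UY^T=X+N$, where
\[
N(t)=\sum_{s_i\le T}\zeta(v_i,t-s_i)-\int_0^T\theta(s-t)\,d\tA(s)
\]
and, up to a deterministic function,
\[
X(t)=OP^T(t)+\sum_{s_i\le T}\chi(t-s_i)\,\xi(v_i,t-s_i)-\int_0^T\psi(t-s)\,d\tA(s).
\]
The operator $O$ is causal, and $\chi$ and $\psi$ vanish on the negative axis. So $X(t)$ is $\F_t$-measurable for almost every $t$.

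On the other hand, $\E[N(t)\mid\F_t]=0$ for almost every $t$. The integral in $N(t)$ involves only demand after time $t$. An order delivered by time $t$ contributes zero. An outstanding order of age $x$ has conditional mean $\E[\zeta(v,x)\mid v>x]=0$ by (F2). An order placed after $t$ has conditional mean zero by (F1).

Consequently, by \eqref{iso},
\[
\E\|Y^T\|^2=\E\|X\|^2+\E\|N\|^2\ge\E K(T)\,\E\|\zeta(v,\cdot)\|^2+rT\tau .
\]
Divide by $T$ and apply Lemmas \ref{lem-split}, \ref{lem-apriori} and \ref{lem-trunc}.
\end{proof}

\subsection{Holding and Backlog Costs}

The operator $U$ need not be bounded on $L^1$. We replace it by a single integrable kernel, which is constructed in Appendix \ref{app-w}.

\begin{lemma}\label{lem-w}
If $\tau>0$, there is a real $w\in L^1(\R)$ that is not almost everywhere zero on $(0,\infty)$ and satisfies $\E w(s+v)=0$ for almost every $s>0$.
\end{lemma}

\begin{prop}\label{prop-lowinner}
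If $\tau>0$, there is $c_0>0$ such that every policy satisfies $J_1\ge c_0\sqrt r-C$.
\end{prop}

\begin{proof}
Assume $J_1<\infty$. Let $S(t)=\int w(u)Y^T(t+u)\,du$, so that $\|S\|_1\le\|w\|_1\|Y^T\|_1$. Put
\[
W(s)=\int w(s+u)\bG(u)\,du=\E\int_s^{s+v}w(u)\,du .
\]
This function is bounded, and $W'=-w$ almost everywhere on $(0,\infty)$. So we can fix $L$ with $\int_0^LW^2>0$.

Consider the contributions of the terms of \eqref{YT} to $S(t)$, for almost every $t\in[0,T-L]$. The first term contributes $\int P^T(t+s)\,\E w(s+v)\,ds$, which is $\F_t$-measurable by Lemma \ref{lem-w}. Condition the contribution of the second term on $\F_t$ and the whole of $A$. The orders placed after $t$ drop out by (F1), and the others leave an $\F_t$-measurable variable by (F2). Hence, for some $\F_t$-measurable $X_t$,
\[
\E[S(t)\mid\F_t,A]=X_t-\int_t^TW(s-t)\,d\tA(s).
\]
The part of this integral over $(t,t+L]$ is independent of everything else on the right. By Jensen's inequality and \eqref{clt},
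\[
\E|S(t)|\ge\inf_y\E\Big|y+\int_0^LW\,d\tA\Big|\ge\Big(\frac{2r}\pi\int_0^LW^2\Big)^{1/2}-C .
\]
Integrate over $t\in[0,T-L]$ and apply Lemma \ref{lem-trunc}.
\end{proof}

\begin{prop}\label{prop-lowdelay}
If $\gamma$ has no zero in the closed right half-plane, then $\liminf_{r\to\infty}\cC(r)/\sqrt r\ge\kappa\sigma$.
\end{prop}

\begin{proof}
Let $d$ be as in Remark \ref{rem-delay}. Base-stock policies cost $O(\sqrt r)$, so it suffices to consider policies with $J_1\le C\sqrt r$. For a process $X$, write
\[
\langle X\rangle=\limsup_{T\to\infty}\frac1T\int_0^T\E|X(t)|\,dt .
\]

No order placed after $t$ arrives by time $t+d$. By (F2), given $\F_t$, the variable $Y(t+d)$ is a constant plus independent Bernoulli variables minus an independent Poisson variable. Its conditional variance is
\[
V(t)=rd+\sum_i\one_{[0,v_i)}(t-s_i)\,u(t-s_i),\qquad
u(x)=\frac{\bG(x+d)}{\bG(x)}\Big(1-\frac{\bG(x+d)}{\bG(x)}\Big).
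\]
By \eqref{clt}, $\E[c(Y(t+d))\mid\F_t]\ge\kappa\sqrt{V(t)}-C$. Therefore
\[
J_c\ge\kappa\sigma\sqrt r-\kappa\langle V-r\sigma^2\rangle^{1/2}-C,
\]
and it remains to show that $\langle V-r\sigma^2\rangle=o(r)$, uniformly over the policies considered.

Let $\varphi=u\bG$ on $[0,\infty)$, so that $\int\varphi=\sigma^2-d$ by \eqref{sigmad}. Write $\varphi*dK(t)=\sum_i\varphi(t-s_i)$. By \eqref{iso} and Lemma \ref{lem-apriori},
\[
\langle V-rd-\varphi*dK\rangle\le\sqrt{mr},\qquad\langle H\rangle\le\sqrt{mr}.
\]
Since $\gamma$ does not vanish on the imaginary axis, Wiener's theorem \cite[Chapter 9]{Rud} shows that $\{G*f:f\in C_c^\infty(\R)\}$ is dense in $L^1(\R)$. Given $\ve>0$, choose such an $f$ with $\|\varphi-G*f\|_1\le\ve$. Then $|\int f-\int\varphi|\le\ve$, and Lemma \ref{lem-apriori} gives $\langle(\varphi-G*f)*dK\rangle\le\ve r$. Finally, by \eqref{rep},
\[
(G*f)*dK=f'*(G*K)=f'*(Y-H)+f*dA .
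\]
Hence $\langle(G*f)*dK-r\int f\rangle\le C_f\sqrt r$. Altogether, $\langle V-r\sigma^2\rangle\le2\ve r+C_f'\sqrt r$, and $\ve$ is arbitrary.
\end{proof}

The last lower bound uses the fact that new orders have little effect over a short horizon.

\begin{prop}\label{prop-lowshort}
There is a universal $c_1>0$ such that, for every policy and every $\delta\ge1/r$,
\[
J_1\ge c_1\sqrt{r\delta}-r\delta\,G(\delta).
\]
\end{prop}

\begin{proof}
Assume $J_1<\infty$. Write $Y(t+\delta)=X+X'-(A(t+\delta)-A(t))$, where $X'$ counts the units both ordered and delivered in $(t,t+\delta]$. By (F2), $X$ is independent of the demand increment. By (F1), $\E X'\le G(\delta)\,\E[K(t+\delta)-K(t)]$.

A Poisson variable of mean $\lambda\ge1$ is at $L^1$ distance at least $c_1\sqrt\lambda$ from every constant. Thus $\E|Y(t+\delta)|\ge c_1\sqrt{r\delta}-\E X'$. Average over $t$ and use Lemma \ref{lem-apriori}.
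\end{proof}

\section{Construction of Policies}\label{sec-pol}

\subsection{Linear Responses to the Ages of Orders}

\begin{prop}\label{prop-uplin}
We have $\limsup\cV(r)/r\le\sigma^2$ and $\limsup\cC(r)/\sqrt r\le\kappa\sigma$ as $r\to\infty$.
\end{prop}

\begin{proof}
Fix $\ve>0$ and let $r\ge1$. Constants in this proof may depend on $\ve$.

\smallskip\noindent\textsc{Step 1: the response to one order.}
In $L^2(\bG\,dt)$, approximate $\chi$ by a bounded function $\chi_0$ of compact support. Then, for a fine grid $0=x_0<\dots<x_n$, approximate $\chi_0\one_{[0,v)}$ in $L^2(\PP\otimes dt)$ by
\[
\sum_{j<n}\one_{\{v>x_j\}}\,\chi_0\one_{[x_j,x_{j+1})} .
\]
By the Beurling--Lax theorem, $\chi_0\one_{[x_j,x_{j+1})}$ can be approximated by $O\varphi_j$ with $\varphi_j\in C_c^\infty(x_j,\infty)$. In this way we find a kernel
\[
k(y,t)=\sum_{j<n}\one_{\{y>x_j\}}\varphi_j(t)\quad\text{with}\quad\E\|Ok(v,\cdot)-\chi\one_{[0,v)}\|^2\le\ve^2 .
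\]
Put $F(y,\cdot)=G*k(y,\cdot)-\one_{[0,y)}$, which is a bounded kernel. By \eqref{UG} and Lemma \ref{lem-split},
\[
\sigma_\ve^2:=\E\|F(v,\cdot)\|^2=\E\|UF(v,\cdot)\|^2\le(\sigma+\ve)^2 .
\]
Choose $\delta>0$ such that each $\varphi_j$ is supported in $(x_j+\delta,\infty)$.

\smallskip\noindent\textsc{Step 2: the policy.}
Pair the $i$th lead time with the $i$th demand, and define
\begin{align*}
P^\circ(t)&=\sum_ik(v_i,t-a_i)-r\int_0^t\E k(v,u)\,du,\\
K(t)&=\max\Big\{A(t-\delta),\ \Big\lfloor\sup_{0\le u\le t}\big(A(u)+P^\circ(u)\big)\Big\rfloor\Big\}.
\end{align*}
Then $s_i\le a_i+\delta$. The indicator $\one_{\{v_i>x_j\}}$ enters $P^\circ(t)$ only when $t>a_i+\delta+x_j\ge s_i+x_j$, by which time it has been observed. Moreover, on $\{t<a_i+\delta\}$ only units with index below $i$ enter $P^\circ$ on $[0,t]$. So $K$ is a policy.

\smallskip\noindent\textsc{Step 3: the tracking error.}
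We claim that $R=P-P^\circ$ satisfies $\E R(t)^2\le C$. Clearly $-1\le R\le\max\{R_1+R_2,R_3\}$, where
\begin{align*}
R_1(t)&=\sup_{0\le u\le t}\big[\tfrac r2(t-u)-(A(t)-A(u))\big],\\
R_2(t)&=\sup_{0\le u\le t}\big[P^\circ(u)-P^\circ(t)-\tfrac r2(t-u)\big],\\
R_3(t)&=A(t-\delta)-A(t)-P^\circ(t).
\end{align*}
After time reversal and a time change, $R_1$ is dominated by the maximum of a fixed L\'evy process with negative drift and no positive jumps. So it has an exponential tail, uniformly in $r$ and $t$.

The pairs $(a_i,v_i)$ form a Poisson process. Both $P^\circ(t)$ and its derivative $\dot P^\circ(t)$ are compensated integrals against it of bounded kernels with bounded support in time. Their fourth moments are thus at most $Cr^2$. We use the inequality $((x-y)^+)^2\le x^4/y^2$ for $x\ge0$ and $y>0$.

In $R_2$, the range $u\in[t-1,t]$ contributes at most $\int_{t-1}^t(|\dot P^\circ|-r/2)^+$, whose second moment is bounded. For $l\ge1$, the range $u\in[t-l-1,t-l]$ contributes at most $(X_l-rl/2)^+$ with $\E X_l^4\le Cr^2$. This has second moment at most $C/l^2$, which is summable. Finally, $R_3(t)\le0$ for $t<\delta$. For $t\ge\delta$ we have $R_3(t)\le X-r\delta$ with $X\ge0$ and $\E X^4\le Cr^2$. The claim follows, and in particular $\E|P(t)|\le C\sqrt r$.

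\smallskip\noindent\textsc{Step 4: the net inventory.}
Let
\[
H^\circ(t)=\sum_i\xi(v_i,t-a_i),\qquad Y^\circ(t)=\sum_iF(v_i,t-a_i)-r\int_0^t\E F(v,u)\,du .
\]
With initial stock $y_0$, the representation \eqref{rep} becomes
\[
Y(t)=y_0-r\int_0^t\bG(u)\,du+Y^\circ(t)+G*R(t)+H(t)-H^\circ(t).
\]
Both $s_i$ and $a_i$ are $\mathcal H_i$-measurable, so the terms of $H-H^\circ$ are martingale differences. Since $\sum_i|\one_{\{s_i\le u\}}-\one_{\{a_i\le u\}}|=|P(u)|$, we get
\[
\E(H(t)-H^\circ(t))^2\le\E\sum_i|G(t-s_i)-G(t-a_i)|=\int\E|P(t-x)|\,dG(x)\le C\sqrt r .
\]
So $Y(t)$ is within $Cr^{1/4}$ in $L^2$ of $y_0-r\int_0^t\bG+Y^\circ(t)$. The variance of $Y^\circ(t)$ increases to $r\sigma_\ve^2$, and \eqref{clt} applies to $Y^\circ(t)$.

The choice $y_0=\lfloor rm\rfloor$ gives $J_2\le r\sigma_\ve^2+Cr^{3/4}$. Let $y_*$ attain the minimum defining $\kappa$. For large $r$, the choice $y_0=\lfloor rm+y_*\sigma_\ve\sqrt r\rfloor$ gives $J_c\le\kappa\sigma_\ve\sqrt r+Cr^{1/4}$. Let $r\to\infty$ and then $\ve\to0$.
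\end{proof}

\subsection{Saturated Responses on Many Time Scales}\label{subs-multi}

To reach the exact rate, the controller must vary the order rate by an amount comparable to $r$. The constraint that orders cannot be cancelled then matters. We respect it by clipping each correction, and by leaving what is clipped to be handled on a longer time scale.

The disturbance to be cancelled is $Z=H-\tA$. It is observable, because $H=D-G*K$. Let $\osc(Z;I)$ be its oscillation over an interval $I$. The following estimate is proved in Appendix \ref{app-osc}.

\begin{lemma}\label{lem-osc}
Suppose $K(t)-K(s)\le2r(t-s)+1$ for all real $s<t$. Then, for every interval $I\subset\R$ with $|I|\ge1/r$,
\[
\E\osc(Z;I)^8\le C(r|I|)^4 .
\]
\end{lemma}

\begin{prop}\label{prop-upmulti}
Under Assumption \ref{as-alpha}, for all large $r$ there is a policy with $J_2\le Cr^{2\alpha/(2\alpha+1)}$.
\end{prop}

\begin{proof}
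Fix a signed $\rho\in C_c^\infty(\frac12,1)$ with $\int\rho=1$ and $\int t\rho(t)\,dt=0$. Let $M=\max\{2,4\|\rho\|_1^2\|\rho''\|_1^2\}$. Let $\delta=Br^{-1/(2\alpha+1)}$, where $B\ge1$ is chosen in Step 2, and take $r$ so large that $1/r\le\delta\le1$. Define
\[
\delta_j=M^j\delta,\qquad\rho_j(t)=\delta_j^{-1}\rho(t/\delta_j),\qquad L_j=M^{3j/4}\sqrt{r\delta}.
\]

\smallskip\noindent\textsc{Step 1: inverting the lead time.}
We find smooth integrable functions $q_j$, $j\ge0$, supported in $[\delta_j/2,\infty)$, such that
\begin{equation}\label{qj}
G*q_j=\rho_j,\qquad\|q_j'\|_1\le C\big(\delta_j^{-1}+\delta_j^{-\alpha-1}\big).
\end{equation}
Let $\nu$ be the finite measure with transform $1/((1+z)^\alpha\gamma(z))$. Put $n=\lceil\alpha\rceil$ and $b=n-\alpha$. Let $g_b(t)=t^{b-1}e^{-t}/\Gamma(b)$, with $g_0$ the unit mass at zero. Then
\[
q_j=\nu*g_b*(1+\partial)^n\rho_j
\]
has transform $\hat\rho_j/\gamma$.

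The function $f=(1+\partial)^n\rho_j'$ has integral zero and is supported in $[0,\delta_j]$. It satisfies $\|f\|_1\le C(\delta_j^{-1}+\delta_j^{-n-1})$. This gives \eqref{qj} if $b=0$ or $\delta_j\ge1$. In the remaining case $g_b$ is decreasing, so
\[
\|g_b*f\|_1\le\|f\|_1\sup_{0\le h\le\delta_j}\|g_b(\cdot-h)-g_b\|_1\le C\delta_j^b\|f\|_1,
\]
and \eqref{qj} holds again.

\smallskip\noindent\textsc{Step 2: the policy.}
Write $[x]_L$ for the point of $[-L,L]$ nearest to $x$. Define
\[
e_j=Z-\sum_{i>j}u_i\quad(j\ge-1),\qquad u_j=\rho_j*[e_j]_{L_j},\quad k_j=q_j*[e_j]_{L_j}\quad(j\ge0),
\]
where all these functions vanish on the negative axis. Since $u_j$ and $k_j$ vanish on $(-\infty,\delta_j/2]$, this is a finite downward recursion on every bounded time interval. By \eqref{qj}, $G*k_j=u_j$ and
\[
\sum_{j\ge0}|k_j'|\le\sum_{j\ge0}L_j\|q_j'\|_1\le C\sqrt r\,\delta^{-\alpha-1/2}=CB^{-\alpha-1/2}\,r ,
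\]
with $C$ independent of $B$. Choose $B$ so that this is at most $r$, and set
\[
K(t)=\Big\lfloor rt-\sum_{j\ge0}k_j(t)\Big\rfloor,\qquad t\ge0 .
\]
The process $K$ is nondecreasing and satisfies the hypothesis of Lemma \ref{lem-osc}. Its path on $[0,t]$ depends only on $Z$ up to time $t-\delta/2$. So $K$ and $Z$ are defined by induction over intervals of length $\delta/2$, and $K$ is a policy. With $y_0=\lfloor rm\rfloor$, \eqref{rep} gives
\[
\Big|Y(t)-e_{-1}(t)-r\int_t^\infty\bG(x)\,dx\Big|\le2 .
\]
It remains to prove that $\E e_{-1}(t)^2\le Cr\delta$ for all $t$, because $r\delta=Br^{2\alpha/(2\alpha+1)}$.

\smallskip\noindent\textsc{Step 3: passing from one scale to the next.}
Fix $t$. Let $I_{-1}=\{t\}$ and $I_j=[t-\delta_0-\dots-\delta_j,\,t]$, so that $\delta_j\le|I_j|\le2\delta_j$. Call $j\ge0$ \emph{good} if
\[
\|\rho\|_1\osc(Z;I_j)\le L_{j-1}/2 .
\]
We claim that if $j$ is good and $|e_j|\le L_j$ on $I_j$, then $|e_{j-1}|\le L_{j-1}$ on $I_{j-1}$.

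Indeed, no clipping then occurs on $I_j$, and so on $I_{j-1}$ we have
\[
e_{j-1}=e_j-\rho_j*e_j=(Z-\rho_j*Z)-\sum_{i>j}(u_i-\rho_j*u_i).
\]
The first term is at most $L_{j-1}/2$ in absolute value. For the others, note that $|u_i''|\le\|\rho''\|_1L_i/\delta_i^2$ and that convolution with $\rho_j$ preserves affine functions. By Taylor's formula, the sum is bounded by
\[
\tfrac12\|\rho\|_1\|\rho''\|_1\,L_j\sum_{l\ge1}M^{-5l/4}\le\|\rho\|_1\|\rho''\|_1M^{-1/2}L_{j-1}\le L_{j-1}/2 .
\]
This proves the claim.

\smallskip\noindent\textsc{Step 4: conclusion.}
By Lemma \ref{lem-osc} and Markov's inequality,
\[
\PP(j\text{ is not good})\le C(r\delta_j)^4/L_{j-1}^8\le CM^{-2j}.
\]
Let $j^*$ be the largest index that is not good, with $j^*=-1$ if there is none. It is finite almost surely.

Take $i>j^*$ with $\delta_i>2t$. Then $e_{i-1}=Z$ on $(-\infty,t]$. The interval $I_i$ contains negative times, at which $Z=0$. Since $i$ is good, it follows that $|e_{i-1}|\le L_{i-1}$ on $I_{i-1}$. Applying Step 3 repeatedly gives $|e_{j^*}(t)|\le L_{j^*}$. Hence
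\[
|e_{-1}(t)|\le L_{j^*}+\|\rho\|_1\sum_{0\le j\le j^*}L_j\le CL_{j^*} .
\]
Finally, $\E L_{j^*}^2\le L_{-1}^2+Cr\delta\sum_{j\ge0}M^{3j/2-2j}\le Cr\delta$.
\end{proof}

\section{Proofs of Main Theorems}\label{sec-proofs}

For every policy, $\min(c_+,c_-)J_1\le J_c\le\max(c_+,c_-)J_1$ and $J_1^2\le J_2$.

\begin{proof}[Proof of Theorem \ref{th-var}]
Combine Propositions \ref{prop-lowvar} and \ref{prop-uplin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-cost}]
Part (a) is contained in Proposition \ref{prop-uplin}. If $\tau=0$, then $\sigma=0$ by Lemma \ref{lem-split}. So (b) follows from (a) and Proposition \ref{prop-lowinner}. Part (c) follows from (a), Remark \ref{rem-delay} and Proposition \ref{prop-lowdelay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-rate}]
Both upper bounds follow from Proposition \ref{prop-upmulti}. By Assumption \ref{as-alpha}, $G$ is the convolution of a gamma law of shape $\alpha$ with a finite signed measure on $[0,\infty)$. Hence $G(\delta)\le C\delta^\alpha$. For large $r$, Proposition \ref{prop-lowshort} with $\delta=\ve r^{-1/(2\alpha+1)}$ gives
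\[
J_1\ge\big(c_1\ve^{1/2}-C\ve^{\alpha+1}\big)\,r^{\alpha/(2\alpha+1)}
\]
for every policy. The bracket is positive for small $\ve$, which gives both lower bounds.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem-w}}\label{app-w}

Let $f(t)=\E[e^{-(t-v)};v\le t]$ and $g=Uf$. Then $\hat f=\gamma/(1+z)$, while $\hat g=\Phi/(1+z)$ is outer and $g\in L^2(0,\infty)$. Define the real function $w\in L^2(\R)$ by
\[
\hat w=\Theta\,\overline{\hat g}\quad\text{on the imaginary axis.}
\]
The function $s\mapsto\E w(s+v)$ has transform $\hat w\overline\gamma=\overline{\Phi\hat g}$. It therefore vanishes almost everywhere on $(0,\infty)$.

Suppose $w$ vanished almost everywhere on $(0,\infty)$. Then $\overline{\hat w}=\hat g/\Theta$ would be the transform of a function in $L^2(0,\infty)$. This is impossible, because $\hat g$ is outer and $\Theta$ is not constant.

It remains to show that $w\in L^1$. By Minkowski's inequality and $m<\infty$, we have $\|tf(t)\|<\infty$. Since $f=U^{-1}g$ and $U^{-1}$ is a causal isometry, $\int_0^Tf^2\le\int_0^Tg^2$ for every $T$, with equality at $T=\infty$. Hence $\int_T^\infty g^2\le\int_T^\infty f^2$, and so $\|tg(t)\|\le\|tf(t)\|$.

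Let $\Delta_h$ denote the increment from $i\omega$ to $i(\omega+h)$. From $\hat f=\Theta\hat g$ and $|\Theta|=1$ we get $|\Delta_h\Theta|\,|\hat g|\le|\Delta_h\hat f|+|\Delta_h\hat g|$. It follows that
\[
|\Delta_h\hat w|\le|\Delta_h\hat f|+2|\Delta_h\hat g| .
\]
By Plancherel's theorem, the right-hand side has $L^2$ norm $O(h)$, and so $\|(e^{-iht}-1)w(t)\|=O(h)$. Fatou's lemma gives $\|tw(t)\|<\infty$. By the Cauchy--Schwarz inequality, $w\in L^1$. \qed

\section{Proof of Lemma \ref{lem-osc}}\label{app-osc}

For $s<t$, the increment $H(t)-H(s)$ is a sum of martingale differences bounded by one. Their conditional variances add up to at most
\[
G*K(t)-G*K(s)\le2r(t-s)+1 .
\]
By Rosenthal's inequality \cite[Theorem 2.12]{HH}, $H(t)-H(s)$ has $L^8$ norm at most $C(1+r(t-s))^{1/2}$. The same is true of $\tA(t)-\tA(s)$, and hence of $Z(t)-Z(s)$.

Cover $I$ by $n$ consecutive cells of length $1/r$, where $n\le2r|I|$ is a power of two. By dyadic chaining, the oscillation of $Z$ over the endpoints of the cells has $L^8$ norm at most
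\[
C\sum_{2^l\le n}(n2^{-l})^{1/8}\,2^{l/2}\le C\sqrt n .
\]
Next, $Z(t)=D(t)-G*K(t)-A(t)+rt^+$ is a combination of four monotone functions. Their increments over one cell are bounded in $L^8$, since $D=G*K+H$. So the largest oscillation of $Z$ within a cell has $L^8$ norm at most $Cn^{1/8}$. Adding the two bounds proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{Ast} K.~J. \AA str\"om, \emph{Introduction to Stochastic Control Theory}, Academic Press, 1970.

\bibitem{CGS} L.~H.~Y. Chen, L.~Goldstein and Q.-M. Shao, \emph{Normal Approximation by Stein's Method}, Springer, 2011.

\bibitem{DMWW} S.~M. Disney, A.~Maltz, X.~Wang and R.~D.~H. Warburton, Inventory management for stochastic lead times with order crossovers, \emph{European J. Oper. Res.} 248 (2016), 473--486.

\bibitem{Ehr} R.~Ehrhardt, $(s,S)$ policies for a dynamic inventory model with stochastic lead times, \emph{Oper. Res.} 32 (1984), 121--132.

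\bibitem{Gar} J.~B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{GLS} G.~Gripenberg, S.-O. Londen and O.~Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

\bibitem{HH} P.~Hall and C.~C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{Kap} R.~S. Kaplan, A dynamic inventory model with stochastic lead times, \emph{Management Sci.} 16 (1970), 491--507.

\bibitem{KS} S.~Karlin and H.~Scarf, Inventory models of the Arrow--Harris--Marschak type with time lag, in \emph{Studies in the Mathematical Theory of Inventory and Production}, Stanford University Press, 1958.

\bibitem{KR11} H.~Kaspi and K.~Ramanan, Law of large numbers limits for many-server queues, \emph{Ann. Appl. Probab.} 21 (2011), 33--114.

\bibitem{KR13} H.~Kaspi and K.~Ramanan, SPDE limits of many-server queues, \emph{Ann. Appl. Probab.} 23 (2013), 145--229. Section numbers refer to the arXiv version of October 2010.

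\bibitem{KP} E.~V. Krichagina and A.~A. Puhalskii, A heavy-traffic analysis of a closed queueing system with a $GI/\infty$ service center, \emph{Queueing Systems} 25 (1997), 235--280.

\bibitem{Lax} P.~D. Lax, Translation invariant spaces, \emph{Acta Math.} 101 (1959), 163--178.

\bibitem{QD} L.~Qiu and E.~J. Davison, Performance limitations of non-minimum phase systems in the servomechanism problem, \emph{Automatica} 29 (1993), 337--349.

\bibitem{Reed} J.~Reed, The $G/GI/N$ queue in the Halfin--Whitt regime, \emph{Ann. Appl. Probab.} 19 (2009), 2211--2269.

\bibitem{RBT} L.~W. Robinson, J.~R. Bradley and L.~J. Thomas, Consequences of order crossover under order-up-to inventory policies, \emph{Manuf. Serv. Oper. Manag.} 3 (2001), 175--188.

\bibitem{Rud} W.~Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{SBKM} M.~M. Seron, J.~H. Braslavsky, P.~V. Kokotovi\'c and D.~Q. Mayne, Feedback limitations in nonlinear systems: from Bode integrals to cheap control, \emph{IEEE Trans. Automat. Control} 44 (1999), 829--833.

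\bibitem{SvH} F.~W. Steutel and K.~van Harn, \emph{Infinite Divisibility of Probability Distributions on the Real Line}, Marcel Dekker, 2004.

\bibitem{SW} A.~L. Stolyar and Q.~Wang, Exploiting random lead times for significant inventory cost savings, \emph{Oper. Res.} 70 (2022), 2496--2516.

\bibitem{Teel} A.~R. Teel, Global stabilization and restricted tracking for multiple integrators with bounded controls, \emph{Systems Control Lett.} 18 (1992), 165--171.

\bibitem{Zip} P.~H. Zipkin, \emph{Foundations of Inventory Management}, McGraw-Hill, 2000.

\end{thebibliography}

\end{document}
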